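\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[hmargin=2.5cm,vmargin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\val}{val}

\title{Instability and Universality of $S^1$-Flows in Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li, Li, Luo and Su recently proved that $S^1$-flows and nowhere-zero $3$-flows
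are equivalent up to maximum degree four, and conjectured that an $S^1$-flow
always forces a nowhere-zero $4$-flow. We first show that this statement fails
under every relaxation of the unit length: for each $\varepsilon>0$, some
cyclically $4$-edge-connected snark has a flow in the plane with all lengths in
$[1,1+\varepsilon]$. Thus the infimum of the $2$-dimensional flow numbers of
snarks is $2$. We then prove that $S^1$-flows become universal at degree five.
The set of unit-vector solutions of any homogeneous integer linear system is a
projection of the set of $S^1$-flows of a planar graph of maximum degree at most
five, and deciding whether such a graph has an $S^1$-flow is complete for the
existential theory of the reals. Finally, we determine which sets of unit
vectors invariant under rotation by $\pi/3$ force a nowhere-zero $3$-flow.
\end{abstract}

\section{Introduction}

Graphs in this paper are finite and may have parallel edges, but they have no
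loops. A vertex of degree $k$ is a \emph{$k$-vertex}, and a \emph{snark} is a
$2$-connected cubic graph that is not $3$-edge-colorable. We identify $\R^2$
with $\C$ and write $S^1=\{z\in\C:|z|=1\}$.

\begin{definition}
Let $\Omega$ be a subset of an abelian group, and let $G$ be an oriented graph.
For $f:E(G)\to\Omega$ and $v\in V(G)$, the \emph{boundary} $\partial f(v)$ is
the sum of $f$ over the edges leaving $v$ minus the sum of $f$ over the edges
entering $v$. We call $f$ an \emph{$\Omega$-flow} if $\partial f(v)=0$ for every
vertex $v$.
\end{definition}

A graph admits an $\Omega$-flow if one of its orientations does. When
$\Omega=-\Omega$, we freely reverse an edge and negate its value.
Tutte~\cite{Tutte54} showed that, for an abelian group $\Gamma$ of order $k$, a
graph has a nowhere-zero $k$-flow exactly when it has a
$(\Gamma\setminus\{0\})$-flow. In particular, a cubic graph has a nowhere-zero
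$4$-flow exactly when it is $3$-edge-colorable.

Unit vector flows were proposed by Jain~\cite{Jain} as an approach to Tutte's
flow conjectures. Their connection with $3$-flows was found by
Thomassen~\cite{Thomassen} and recently extended by Li, Li, Luo and
Su~\cite{LLLS}.

\begin{theorem}[\cite{Thomassen,LLLS}]\label{thm:known}
A graph admits a nowhere-zero $3$-flow if and only if it admits a flow whose
values are cube roots of unity. For graphs of maximum degree at most four, these
conditions are also equivalent to the existence of an $S^1$-flow.
\end{theorem}

The last equivalence fails in general~\cite{Thomassen}. This raises two
questions about what an $S^1$-flow does imply.

\begin{problem}[Wang et al.~\cite{Wang}]\label{prob:wang}
Which conditions on \textup{(1)} the flow, or on \textup{(2)} the graph, ensure
that a graph with an $S^1$-flow has a nowhere-zero $3$-flow?
\end{problem}

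\begin{conjecture}[Li et al.~\cite{LLLS}]\label{conj:four}
Every graph with an $S^1$-flow has a nowhere-zero $4$-flow.
\end{conjecture}

Mattiolo, Mazzuoccolo, Rajn\'ik and Tabarelli~\cite{MMRT} introduced a parameter
that measures how far a bridgeless graph $G$ is from having an $S^1$-flow. Its
\emph{$2$-dimensional flow number} $\phi_2(G)$ is the least $r$ such that $G$
has a complex flow with all lengths in $[1,r-1]$. The hypothesis of
Conjecture~\ref{conj:four} is thus $\phi_2(G)=2$, and by
Theorem~\ref{thm:known} every snark has $\phi_2(G)>2$. The smallest upper bound
for a snark that we are aware of is $\phi_2(J_n)<2.388$ for the flower snarks
$J_n$ with $n\ge5$. Mattiolo and Rajn\'ik~\cite{MR} proved that this family
stays away from $2$, namely $\phi_2(J_n)\ge1+2\sin(5\pi/22)>2.309$. Our first
result shows that no such gap exists for snarks in general.

\begin{theorem}\label{thm:unstable}
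Let $\varepsilon>0$.
\begin{enumerate}[label=(\arabic*)]
\item There is a cyclically $4$-edge-connected snark $G$ with
$\phi_2(G)<2+\varepsilon$.
\item Deciding whether a graph $G$ has a nowhere-zero $4$-flow remains
NP-complete when the input is restricted to graphs with
$\phi_2(G)<2+\varepsilon$.
\end{enumerate}
\end{theorem}

We do not decide Conjecture~\ref{conj:four} itself. Theorem~\ref{thm:unstable}
shows that it has no margin: a proof would have to use that the lengths are
exactly equal, even though an arbitrarily small error already leaves the
$4$-flow problem as hard as it is in general.

We next ask which graphs admit $S^1$-flows. Besides the graphs covered by
Theorem~\ref{thm:known}, characterizations are known for triangularly connected
graphs and for graphs with a spanning triangle-tree~\cite{LLLS}. One degree
beyond Theorem~\ref{thm:known}, the behavior changes completely.

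\begin{theorem}\label{thm:universal}
For every $m\times n$ integer matrix $A=(a_{ij})$, there is an oriented simple
planar graph $G$ of maximum degree at most five, with edges $e_1,\dots,e_n$,
such that
\[
\bigl\{(f(e_1),\dots,f(e_n)) : f\text{ is an $S^1$-flow of }G\bigr\}
=\bigl\{u\in(S^1)^n : Au=0\bigr\}.
\]
The graph $G$ can be constructed in time polynomial in
$m+n+\sum_{i,j}|a_{ij}|$.
\end{theorem}

Let $\exists\R$ denote the class of problems that reduce in polynomial time to
deciding whether a system of integer polynomial equations has a real solution.
This class contains NP.

\begin{corollary}\label{cor:hard}
\begin{enumerate}[label=(\arabic*)]
\item Deciding whether a graph admits an $S^1$-flow is $\exists\R$-complete,
even for simple planar graphs of maximum degree at most five.
\item For every algebraic number $\zeta\in S^1$, there is an oriented planar
graph of maximum degree at most five that admits an $S^1$-flow and has two edges
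$e,e'$ with $f(e')/f(e)\in\{\zeta,\bar\zeta\}$ in every $S^1$-flow $f$.
\end{enumerate}
\end{corollary}

Up to degree four, then, the problem lies in NP and three fixed vectors always
suffice. At degree five, there is no characterization by polynomially checkable
certificates unless $\mathrm{NP}=\exists\R$, and no fixed number field suffices.

The closest earlier results concern linkages. Kapovich and Millson~\cite{KM}
proved universality theorems for linkages in the plane, Schaefer~\cite{Schaefer}
proved $\exists\R$-completeness for linkages with unit bars, and Abel et
al.~\cite{Abel} treated linkages that are not allowed to cross. These are
results on tensions, which correspond to flows only for planar graphs. Our proof
copies flow values and moves them across one another within a planar graph of
bounded degree.

Our last result addresses both parts of Problem~\ref{prob:wang}. Put
$\rho=e^{i\pi/3}$, and let $\langle\Omega\rangle$ be the additive group
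generated by a set $\Omega\subseteq\C$.

\begin{theorem}\label{thm:three}
\begin{enumerate}[label=(\arabic*)]
\item Let $\Omega\subseteq S^1$ satisfy $\rho\Omega=\Omega$. Then every graph
with an $\Omega$-flow has a nowhere-zero $3$-flow if and only if some
homomorphism $\langle\Omega\rangle\to\Z_3$ is nonzero on every element of
$\Omega$.
\item Deciding whether a graph has a nowhere-zero $3$-flow remains NP-complete
for planar graphs of maximum degree at most five that admit an $S^1$-flow.
\end{enumerate}
\end{theorem}

Section~\ref{sec:networks} sets up the substitution operation used throughout.
Theorem~\ref{thm:unstable} is proved in Section~\ref{sec:unstable},
Theorem~\ref{thm:universal} and its corollary in Section~\ref{sec:universal},
and Theorem~\ref{thm:three} in Section~\ref{sec:three}. In
Section~\ref{sec:remarks} we give two reductions of
Conjecture~\ref{conj:four}, one of them to a question about cubic graphs.

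\section{Networks and superedges}\label{sec:networks}

In this section, $\Omega=-\Omega$ is a subset of an abelian group.

\begin{definition}
A \emph{network} is a graph $H$ with two distinct \emph{terminals} $s,t$. An
\emph{$\Omega$-preflow} of $H$ is a map $f:E(H)\to\Omega$ with
$\partial f(v)=0$ for all $v\notin\{s,t\}$. Its \emph{value} is
$\partial f(s)=-\partial f(t)$. The set of values of all $\Omega$-preflows of
$H$ is denoted by $\val_\Omega(H)$.
\end{definition}

To \emph{substitute} a network for a directed edge $xy$, we delete the edge, add
a new copy of the network, and identify $s$ with $x$ and $t$ with $y$.

\begin{lemma}\label{lem:substitute}
Let $G'$ be obtained from a network $G$ by substituting a network $H_e$ for each
edge $e$. Then $c\in\val_\Omega(G')$ if and only if $G$ has a preflow $g$ of
value $c$ with $g(e)\in\val_\Omega(H_e)$ for every edge $e$. The same holds for
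flows of a graph $G$.
\end{lemma}

\begin{proof}
An $\Omega$-preflow of $G'$ restricts to an $\Omega$-preflow of each $H_e$; let
$g(e)$ be its value. Then $H_e$ contributes to the boundary at each end of $e$
exactly what an edge with value $g(e)$ would. Conversely, given $g$, choose a
preflow of value $g(e)$ in each $H_e$ and take their union.
\end{proof}

In particular, joining two networks in series intersects their sets of values,
and joining them in parallel adds these sets. A single edge is a network $K_2$
with $\val_\Omega(K_2)=\Omega$.

The next notion is a form of the proper superedges in Kochol's method of
superposition~\cite{Kochol}.

\begin{definition}
Let $\Gamma$ be a finite abelian group. A network $H$ is a
\emph{$\Gamma$-superedge} if
$\val_{\Gamma\setminus\{0\}}(H)=\Gamma\setminus\{0\}$.
\end{definition}

As a graph, a $\Gamma$-superedge has no nowhere-zero $\Gamma$-flow. By
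Lemma~\ref{lem:substitute}, substituting $\Gamma$-superedges for edges does not
change whether a graph has a nowhere-zero $\Gamma$-flow, and it turns a
$\Gamma$-superedge into another $\Gamma$-superedge.

\section{Nearly unit flows and $4$-flows--Proof of Theorem~\ref{thm:unstable}}
\label{sec:unstable}

For an open interval $I=(\alpha,\beta)$ with $0\le\alpha<\beta$, put
\[
\Omega_I=\{z\in\C:|z|\in I\}.
\]
Let $L(I)$ be the set of all $\ell\ge0$ such that $\ell\in\val_{\Omega_I}(H)$
for some $\Z_2^2$-superedge $H$. By rotating a preflow, we see that such an $H$
attains every complex value of length $\ell$. Hence Lemma~\ref{lem:substitute}
gives, for any two such intervals $I$ and $J$,
\begin{equation}\label{eq:nest}
J\subseteq L(I)\quad\Longrightarrow\quad L(J)\subseteq L(I).
\end{equation}
Our aim is to show that $0\in L(I)$, however short $I$ is. The idea is that a
long flower snark can turn a triangle of vectors slowly. This yields superedges
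whose lengths fill a relatively wider interval, and we then iterate.

\subsection{Superedges from flower snarks}

Let $n\ge5$ be odd. The \emph{flower snark} $J_n$ has vertices $h_i$ and
$v_{i,j}$, where $1\le i\le n$ and $j\in\{0,1,2\}$. Its edges, oriented as
written, are the \emph{spokes} $h_iv_{i,j}$, the edges $v_{i,j}v_{i+1,j}$ for
$i<n$, and
\[
v_{n,0}v_{1,0},\qquad v_{n,1}v_{1,2},\qquad v_{n,2}v_{1,1}.
\]
Isaacs~\cite{Isaacs} proved that $J_n$ is not $3$-edge-colorable. Let $F_n$ be
the network obtained by subdividing $v_{n,1}v_{1,2}$ with the terminal $s$ and
$v_{n,2}v_{1,1}$ with the terminal $t$.

Let $x_0,x_1,x_2$ and $z_0,\dots,z_n$ be elements of a field with
$x_0+x_1+x_2=0$ and $z_0=z_n=1$. We assign values to the edges of $F_n$ as
follows:
\begin{equation}\label{eq:flower}
\begin{aligned}
&\text{the edge leaving } v_{i,j} &&\text{receives } z_ix_j,\\
&\text{the edge other than the spoke entering } v_{i,j} &&\text{receives } z_{i-1}x_j,\\
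&\text{the spoke } h_iv_{i,j} &&\text{receives } (z_i-z_{i-1})x_j.
\end{aligned}
\end{equation}
The first two rules agree on each $v_{i,j}v_{i+1,j}$, and they agree on
$v_{n,0}v_{1,0}$ because $z_n=z_0$. The boundary is zero at each $v_{i,j}$, and
it is zero at each $h_i$ because $x_0+x_1+x_2=0$. The terminal $s$ receives
$x_1$ and sends $x_2$. So \eqref{eq:flower} defines a preflow of value
$x_2-x_1$.

\begin{lemma}\label{lem:flower-superedge}
The network $F_n$ is a $\Z_2^2$-superedge.
\end{lemma}

\begin{proof}
A nowhere-zero $\Z_2^2$-preflow of value $0$ would give a $3$-edge-coloring of
$J_n$, so there is none. Now regard $\Z_2^2$ as the additive group of the field
$\F_4=\{0,1,a,a^2\}$. Take $x_j=a^j$ and
\[
(z_0,z_1,\dots,z_n)=(1,a,a^2,1,a,1,a,1,\dots,a,1),
\]
which is possible since $n$ is odd. Consecutive terms are distinct and nonzero,
so \eqref{eq:flower} is a nowhere-zero preflow. Its value is $a^2-a=1$.
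Multiplying by $a$ and by $a^2$ gives the other nonzero values.
\end{proof}

\begin{lemma}\label{lem:median}
If $x_0,x_1,x_2\in\Omega_I$ and $x_0+x_1+x_2=0$, then $|x_2-x_1|\in L(I)$.
\end{lemma}

\begin{proof}
Let $n=6k+1$ and $\xi=e^{2\pi ik/n}$. Apply \eqref{eq:flower} over $\C$ with
$z_r=\xi^r$ for $0\le r\le n$; note that $z_n=1$. Every edge that is not a
spoke receives a vector of length $|x_j|$ for some $j$. Every spoke receives a
vector of length $|\xi-1|\,|x_j|$ for some $j$, and
\[
|\xi-1|=2\sin\frac{\pi k}{6k+1}\longrightarrow1\qquad(k\to\infty).
\]
Since $I$ is open, we obtain an $\Omega_I$-preflow of $F_n$ when $k$ is large.
Its value is $x_2-x_1$, and Lemma~\ref{lem:flower-superedge} applies.
\end{proof}

\subsection{Widening the interval}

\begin{proposition}\label{prop:zero}
For every interval $I=(\alpha,\beta)$ with $0\le\alpha<\beta$, some
$\Z_2^2$-superedge admits an $\Omega_I$-flow. In other words, $0\in L(I)$.
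\end{proposition}

\begin{proof}
Define the \emph{width} of $I$ to be
\[
w(I)=\frac{\beta^2-\alpha^2}{\beta^2+\alpha^2}\in(0,1].
\]
Note that $w(I)>3/5$ if and only if $\beta>2\alpha$.

\medskip\noindent
\textbf{Case 1: $w(I)>3/5$.} Choose $\ell$ with $\alpha<\ell<\beta/2$, and
apply Lemma~\ref{lem:median} with $x_1=x_2=\ell$ and $x_0=-2\ell$. This gives
$0\in L(I)$.

\medskip\noindent
\textbf{Case 2: $w(I)\le3/5$.} Since $\beta\le2\alpha$, any three numbers
$\ell_0,\ell_1,\ell_2\in I$ satisfy the triangle inequalities. Thus there are
$x_0,x_1,x_2\in\C$ with zero sum and $|x_j|=\ell_j$. By the parallelogram law,
\[
|x_2-x_1|^2=2\ell_1^2+2\ell_2^2-\ell_0^2.
\]
As the $\ell_j$ range over $I$, the right side takes every value strictly
between $4\alpha^2-\beta^2$ and $4\beta^2-\alpha^2$. By Lemma~\ref{lem:median},
\[
I':=\Bigl(\sqrt{4\alpha^2-\beta^2},\ \sqrt{4\beta^2-\alpha^2}\Bigr)\subseteq L(I).
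\]
Hence $L(I')\subseteq L(I)$ by \eqref{eq:nest}. Moreover,
\[
w(I')=\frac{5(\beta^2-\alpha^2)}{3(\beta^2+\alpha^2)}=\frac53\,w(I).
\]
After finitely many such steps we reach an interval $J$ with $w(J)>3/5$ and
$L(J)\subseteq L(I)$. By Case~1, $0\in L(J)\subseteq L(I)$.
\end{proof}

\subsection{Reduction to cubic graphs}

The superedge in Proposition~\ref{prop:zero} may have vertices of large degree.
To remove them, we show that every zero sum in $\Omega_I$ is a consequence of
zero sums with two or three terms. The proof of the first lemma follows the
usual treatment of Pexider's functional equation on a restricted domain; see,
for example,~\cite{RB}.

\begin{lemma}\label{lem:additive}
Let $\Gamma$ be an abelian group. Suppose that $g:\Omega_I\to\Gamma$ satisfies
$g(-z)=-g(z)$ for all $z\in\Omega_I$, and $g(x)+g(y)+g(z)=0$ whenever
$x,y,z\in\Omega_I$ have zero sum. Then $g$ extends to an additive map
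$\C\to\Gamma$.
\end{lemma}

\begin{proof}
Let $\omega=e^{2\pi i/3}$, and fix $z\in\Omega_I$. For $u\in\C$ close to $0$,
put
\[
p(u)=g(z+u)-g(z),\quad q(u)=g(\omega z+u)-g(\omega z),\quad
r(u)=g(\omega^2z)-g(\omega^2z-u).
\]
Apply the hypothesis to the triples $(z+u,\,\omega z+v,\,\omega^2z-u-v)$ and
$(z,\omega z,\omega^2z)$, and subtract. This gives $p(u)+q(v)=r(u+v)$ for all
small $u$ and $v$. Setting $u=0$ or $v=0$ shows that $p=q=r$ near $0$, so
$p(u+v)=p(u)+p(v)$ for small $u$ and $v$. It follows that, for each $u\in\C$,
the element $h_z(u)=N\,p(u/N)$ is the same for all large integers $N$. The map
$h_z$ is additive, and it is the only additive map $\C\to\Gamma$ that agrees
with $p$ near $0$.

If $z'$ is close to $z$ and $u$ is small, then
\[
g(z'+u)-g(z')=p(z'-z+u)-p(z'-z)=p(u),
\]
and so $h_{z'}=h_z$. Since $\Omega_I$ is connected, all the maps $h_z$ are equal
to one map $h$. Now $g-h$ is locally constant on $\Omega_I$, so it is a constant
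$\kappa$. The two hypotheses give $2\kappa=0$ and $3\kappa=0$. Therefore
$\kappa=0$.
\end{proof}

\begin{lemma}\label{lem:cubic}
Let $G$ be a graph with an $\Omega_I$-flow. Then there is a cubic graph $G'$,
possibly empty or disconnected, such that $G'$ has an $\Omega_I$-flow and the
following holds. For every nonempty subset $B=-B$ of an abelian group, if $G'$
has a $B$-flow, then so does $G$.
\end{lemma}

\begin{proof}
We use induction on the number of vertices of degree other than three. Let $v$
be such a vertex. Direct its edges toward $v$, and let their values be
$z_1,\dots,z_d$, so that $z_1+\dots+z_d=0$.

Consider the free abelian group on the symbols $[z]$, $z\in\Omega_I$. Call
$[z]+[-z]$ a \emph{pair}, and call $[x]+[y]+[z]$ a \emph{triangle} if
$x+y+z=0$. Let $\Gamma$ be the quotient by all pairs and triangles.
Lemma~\ref{lem:additive}, applied to $z\mapsto[z]$, shows that
$[z_1]+\dots+[z_d]=0$ in $\Gamma$. Modulo pairs, the negative of a triangle is
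again a triangle. Hence there are triangles $\tau_1,\dots,\tau_k$ such that
\[
[z_1]+\dots+[z_d]+\tau_1+\dots+\tau_k
\]
is an integer combination of pairs. In this sum, $[z]$ and $[-z]$ therefore
occur equally often for every $z$.

Delete $v$, leaving $d$ outgoing half-edges at its neighbors with values
$z_1,\dots,z_d$. For each $\tau_i$, add a new vertex with three outgoing
half-edges that carry the terms of $\tau_i$. Now join all the half-edges in
pairs with opposite values. No loop arises at a $3$-vertex, since the third
value there would be $0$. Delete any other loops. The resulting graph $G_1$ has
an $\Omega_I$-flow, and it has fewer vertices of degree other than three.

Suppose that $G_1$ has a $B$-flow. Restore the deleted loops with arbitrary
values in $B$. Two old half-edges that were joined to each other carry opposite
values. The remaining old half-edges form the edge-cut around the new vertices,
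so their values sum to zero. Thus the values on all $d$ old half-edges sum to
zero, and we obtain a $B$-flow of $G$. Applying the induction hypothesis to
$G_1$ finishes the proof.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:unstable}]
Put $I=(1,1+\varepsilon)$. Every graph $G$ with an $\Omega_I$-flow has
$\phi_2(G)<2+\varepsilon$. By Proposition~\ref{prop:zero}, we may fix a
$\Z_2^2$-superedge $H$ that has an $\Omega_I$-flow.

\medskip\noindent
(1) The graph $H$ has no nowhere-zero $\Z_2^2$-flow. By Lemma~\ref{lem:cubic},
there is a cubic graph that has an $\Omega_I$-flow and is not
$3$-edge-colorable. Choose such a graph $G$ with as few vertices as possible.
It is connected, and it is bridgeless because $0\notin\Omega_I$.

Suppose that $G$ has a $2$-edge-cut. On each side, the two ends of the cut edges
are distinct, since $G$ is bridgeless. Delete the cut and join these two ends on
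each side. The cut edges carry the same vector in opposite directions, so both
resulting cubic graphs have $\Omega_I$-flows. They are smaller than $G$ and hence
$3$-edge-colorable. After permuting colors, their colorings combine into a
coloring of $G$, a contradiction.

Suppose next that $G$ has a $3$-edge-cut with more than one vertex on each side.
Shrinking either side to a single vertex gives a smaller cubic graph with an
$\Omega_I$-flow. Again the two colorings combine, a contradiction. Thus every
edge-cut of size at most three consists of the edges at one vertex, and $G$ is a
cyclically $4$-edge-connected snark.

\medskip\noindent
(2) Given a cubic graph $G_0$, substitute $H$ for each of its edges. The flows
on the copies of $H$ together form an $\Omega_I$-flow of the resulting graph
$G$. Since $H$ is a $\Z_2^2$-superedge, $G$ has a nowhere-zero $4$-flow if and
only if $G_0$ is $3$-edge-colorable. The latter problem is NP-complete by
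Holyer's theorem~\cite{Holyer}, and $H$ depends only on $\varepsilon$.
\end{proof}

\section{Universality of $S^1$-flows--Proof of Theorem~\ref{thm:universal}}
\label{sec:universal}

We introduce three operations. The first forces two edges to carry the same
vector, the second removes a crossing, and the third lowers a degree.

\subsection{Copying a flow value}

For a network $H$, the set $\val_{S^1}(H)$ is invariant under rotations. It is
therefore determined by the set $T(H)$ of lengths of its elements. We call $H$
\emph{planar} if $H+st$ is a planar graph. Series composition, parallel
composition and substitution of planar networks all preserve planarity.

Let $D$ be the planar network $K_4-st$, with directed edges $su$, $sv$, $uv$,
$ut$ and $vt$.

\begin{lemma}\label{lem:diamond}
We have $T(D)=\{0,\sqrt3\}$ and $\val_{\Z_3\setminus\{0\}}(D)=\{0\}$.
\end{lemma}

\begin{proof}
Let $f$ be a preflow of $D$, and put $z=f(uv)$. Then $f(ut)=f(su)-z$ and
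$f(vt)=f(sv)+z$. For unit vectors $z$, $f(su)$ and $f(sv)$, the values $f(ut)$
and $f(vt)$ are unit vectors exactly when $f(su)\in\{\rho z,\bar\rho z\}$ and
$f(sv)\in\{-\rho z,-\bar\rho z\}$. The possible values of $f(su)+f(sv)$ are thus
$0$ and $\pm i\sqrt3\,z$. Over $\Z_3$ with $z\ne0$, the preflow is nowhere-zero
exactly when $f(su)=-z$ and $f(sv)=z$, and then its value is $0$.
\end{proof}

\begin{lemma}\label{lem:W}
There is a planar network $W$ with $T(W)=[2,4]$.
\end{lemma}

\begin{proof}
Let $P$ be the parallel composition of $D$ and $K_2$. By
Lemma~\ref{lem:diamond}, $T(P)=[\sqrt3-1,\sqrt3+1]$. The series composition $Q$
of $D$ and $P$ therefore has $T(Q)=\{\sqrt3\}$. Let $Q'$ be obtained by
substituting $Q$ for every edge of $Q$. By Lemma~\ref{lem:substitute} and
scaling, $T(Q')=\{3\}$. Take $W$ to be the parallel composition of $Q'$ and
$K_2$.
\end{proof}

Let $e=xy$ and $e'=x'y'$ be distinct directed edges of a graph $G$. To
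\emph{clamp} them, we delete both edges, add a copy of $W$ with terminals $s,t$,
and add the directed edges $xs$, $x's$, $ty$ and $ty'$. We regard $xs$ and $x's$
as the edges $e$ and $e'$ of the new graph.

\begin{lemma}\label{lem:clamp}
In every $S^1$-flow of the new graph, the four added edges carry the same value.
The restrictions of these flows to $E(G)$ are exactly the $S^1$-flows $f$ of $G$
with $f(e)=f(e')$.
\end{lemma}

\begin{proof}
Let $w$ be the value of the preflow on $W$. Then
$w=f(xs)+f(x's)=f(ty)+f(ty')$ and $|w|\ge2$. Hence each of these four unit
vectors equals $w/2$. Conversely, $2z\in\val_{S^1}(W)$ for every $z\in S^1$, so
every flow of $G$ with $f(e)=f(e')$ extends.
\end{proof}

\subsection{Removing a crossing}

The \emph{crossover} is shown in Figure~\ref{fig:cross}. It consists of two
copies of $W$, with terminals $s,t$ and $s',t'$, three further vertices
$v_1,v_2,v_3$, and the directed edges
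\[
tv_1,\quad tv_2,\quad v_1s',\quad v_2s',\quad t'v_3,\quad v_3s,\quad
v_1v_2,\quad v_2v_3.
\]
It has four external edges, which enter $s$, enter $v_1$, leave $t'$ and leave
$v_3$. It is planar with the external edges in this cyclic order. Denote their
values by $a$, $b_0$, $a'$ and $b_3$, respectively.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[>=latex,scale=1.05,
  vtx/.style={circle,fill=black,inner sep=1.6pt}]
\node[vtx,label=below:$s$] (s) at (-3.2,0) {};
\node[vtx,label=below:$t$] (t) at (-1.6,0) {};
\node[vtx,label=below:$s'$] (s2) at (1.6,0) {};
\node[vtx,label=below:$t'$] (t2) at (3.2,0) {};
\node[vtx,label=below right:$v_1$] (v1) at (0,-0.9) {};
\node[vtx,label=above right:$v_2$] (v2) at (0,0.7) {};
\node[vtx,label=above right:$v_3$] (v3) at (0,2.1) {};
\draw[line width=2.6pt] (s)--node[below]{$W$}(t);
\draw[line width=2.6pt] (s2)--node[below]{$W$}(t2);
\draw[->] (t)--(v1); \draw[->] (t)--(v2);
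\draw[->] (v1)--(s2); \draw[->] (v2)--(s2);
\draw[->] (t2)--(v3); \draw[->] (v3)--(s);
\draw[->] (v1)--node[left]{$b_1$}(v2);
\draw[->] (v2)--node[left]{$b_2$}(v3);
\draw[->] (-4.4,0)--node[above]{$a$}(s);
\draw[->] (t2)--node[above]{$a'$}(4.4,0);
\draw[->] (0,-1.9)--node[left]{$b_0$}(v1);
\draw[->] (v3)--node[left]{$b_3$}(0,3);
\end{tikzpicture}
\caption{The crossover. Each thick segment is a copy of $W$.}
\label{fig:cross}
\end{figure}

\begin{lemma}\label{lem:cross}
Unit vectors $a,b_0,a',b_3$ extend to an assignment of unit vectors with zero
boundary at every vertex of the crossover if and only if $a'=a$ and $b_3=b_0$.
\end{lemma}

\begin{proof}
Consider such an assignment. As in Lemma~\ref{lem:clamp}, the edges $v_3s$,
$tv_1$ and $tv_2$ carry $a$, while $v_1s'$, $v_2s'$ and $t'v_3$ carry $a'$. Let
$b_1$ and $b_2$ be the values on $v_1v_2$ and $v_2v_3$. The equations at $v_1$
and $v_2$ give
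\[
b_1-b_0=a-a'=b_2-b_1.
\]
So $b_1$ is the midpoint of $b_0$ and $b_2$. All three points lie on the unit
circle, and hence they coincide. It follows that $a=a'$, and the equation at
$v_3$ gives $b_3=b_2=b_0$.

Conversely, assign $b_0$ to $v_1v_2$ and $v_2v_3$, assign $a$ to the other six
listed edges, and send $2a$ through each copy of $W$.
\end{proof}

\subsection{Lowering the maximum degree}

\begin{lemma}\label{lem:degree}
From any graph $G$, one can construct in polynomial time a graph $G'$ of maximum
degree at most five with the following properties.
\begin{enumerate}[label=(\roman*)]
\item $E(G)\subseteq E(G')$, and contracting the other edges of $G'$ and deleting
the resulting loops gives $G$. If $G$ is planar, then so is $G'$.
\item For $\Omega=S^1$ and for $\Omega=\Z_3\setminus\{0\}$, the restrictions to
$E(G)$ of the $\Omega$-flows of $G'$ are exactly the $\Omega$-flows of $G$.
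\end{enumerate}
\end{lemma}

\begin{proof}
Let $v$ be a vertex of degree $d\ge6$. Delete $v$, and regard its edges as $d$
parallel wires directed toward the place where $v$ was. If $G$ is a plane graph,
we number the wires in their cyclic order around $v$. A \emph{switch} at
position $i$ is a $4$-vertex that wires $i$ and $i+1$ both enter and leave.
Insert switches at positions $1,2,\dots,d-1$ in this order, and repeat the whole
sequence twice more. Then let the last three wires enter a new $5$-vertex from
which two wires leave. Finally, let the $d-1$ remaining wires enter a new vertex
$v'$. This preserves planarity, and contracting the new edges restores $v$. In
particular, every flow of the new graph restricts to a flow of $G$.

Conversely, let an $\Omega$-flow of $G$ have values $z_1,\dots,z_d$ on the
incoming wires. We claim that some three of them have a sum that is also a sum
of two elements of $\Omega$. Over $\Z_3$ any three will do. For $\Omega=S^1$,
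the equation $\sum_iz_i=0$ gives $\sum_{i\ne j}z_i\bar z_j=-d$. The average of
$|z_i+z_j+z_k|^2$ over all triples of distinct indices is therefore
$3-6/(d-1)<4$. Every vector of length at most $2$ is a sum of two unit vectors,
so the claim holds.

At a switch, the two values may either stay on their wires or be exchanged. Use
the three sequences of switches to carry the three chosen values to positions
$d$, $d-1$ and $d-2$, one at a time. At the $5$-vertex, replace them by two
values with the same sum. The boundary at $v'$ is then zero, so the flow
extends.

The vertex $v'$ has degree $d-1$, and all other new vertices have degree at most
five. Repeating the operation replaces $v$ by $O(d^2)$ vertices of degree at
most five. We do this for every vertex of degree at least six.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:universal} and Corollary~\ref{cor:hard}}

\begin{proof}[\bf Proof of Theorem~\ref{thm:universal}]
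For each row $i$ of $A$, take two vertices $p_i$ and $q_i$. For each $j$, join
them by $|a_{ij}|$ edges labeled $j$, directed from $p_i$ to $q_i$ if
$a_{ij}>0$ and from $q_i$ to $p_i$ otherwise. For each $j$, also add a separate
directed triangle and choose one of its edges as $e_j$. Clamp $e_j$ with each
edge labeled $j$ in turn.

By Lemma~\ref{lem:clamp}, the $S^1$-flows of the resulting graph restrict to
exactly those $S^1$-flows of the original graph in which every edge labeled $j$
has the value $u_j:=f(e_j)$. The equations at $p_i$ and $q_i$ both say that
$\sum_ja_{ij}u_j=0$, and the triangles impose no condition. So the required
equality of sets holds for this graph.

Draw the graph in the plane so that any two edges cross at most once and no
three edges cross at one point. Replace each crossing by a crossover or its
mirror image, according to the directions of the two edges. By
Lemma~\ref{lem:cross}, all segments of an original edge carry the same value and
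no new condition is imposed. We let the first segment of $e_j$ play the role of
$e_j$. The graph is now planar. Apply Lemma~\ref{lem:degree}, and then subdivide
every edge to make the graph simple. Neither step changes the set of possible
values on $e_1,\dots,e_n$, and all steps take polynomial time.
\end{proof}

A \emph{unit-distance map} of a graph $U$ is a map $p:V(U)\to\C$, not
necessarily injective, with $|p(x)-p(y)|=1$ for every edge $xy$. We need two
known results.

\begin{theorem}[Schaefer~\cite{Schaefer}]\label{thm:schaefer}
Deciding whether a graph has a unit-distance map is $\exists\R$-complete.
\end{theorem}

\begin{theorem}[Tyszka~\cite{Tyszka}]\label{thm:tyszka}
If $x,y\in\C$ and $|x-y|$ is algebraic, then there is a finite set
$S\subseteq\C$ containing $x$ and $y$ such that every map $S\to\C$ that
preserves all unit distances also preserves the distance between $x$ and $y$.
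\end{theorem}

\begin{proof}[\bf Proof of Corollary~\ref{cor:hard}]
For an oriented graph $U$, let $A_U$ be the matrix whose rows are the signed
incidence vectors of the fundamental cycles of a maximal spanning forest. A
vector $u\in(S^1)^{E(U)}$ satisfies $A_Uu=0$ exactly when there is a
unit-distance map $p$ with $u_{xy}=p(y)-p(x)$ for every directed edge $xy$. Let
$G_U$ be the graph that Theorem~\ref{thm:universal} gives for $A_U$.

\medskip\noindent
(1) The $S^1$-flows of a graph are the real solutions of a system of linear and
quadratic equations, so the problem lies in $\exists\R$. The graph $G_U$ is
computable from $U$ in polynomial time, and it has an $S^1$-flow if and only if
$U$ has a unit-distance map. Now apply Theorem~\ref{thm:schaefer}.

\medskip\noindent
(2) For $\zeta=1$, take a directed triangle. Otherwise apply
Theorem~\ref{thm:tyszka} to $x=1$ and $y=\zeta$. Let $U$ be the graph on
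$S\cup\{0\}$ that joins all pairs at distance $1$. The identity is a
unit-distance map of $U$, so $G_U$ has an $S^1$-flow. In every unit-distance map
$p$, the unit vectors $p(1)-p(0)$ and $p(\zeta)-p(0)$ are at distance
$|1-\zeta|$, and hence their ratio is $\zeta$ or $\bar\zeta$. Let $e$ and $e'$
be the edges of $G_U$ that correspond to the edges of $U$ directed from $0$ to
$1$ and from $0$ to $\zeta$.
\end{proof}

\section{$S^1$-flows and $3$-flows--Proof of Theorem~\ref{thm:three}}
\label{sec:three}

For the first part we need a version of the clamp that also works over $\Z_3$.
To \emph{tie} two directed edges $xy$ and $x'y'$, we replace them by the
directed edges
\[
xa,\quad x'a',\quad by,\quad b'y'\qquad\text{and}\qquad
ab,\quad ab',\quad a'b,\quad a'b',
\]
where $a,a',b,b'$ are new vertices. We call the first four edges the
\emph{outer} edges, and we regard $xa$ and $x'a'$ as the two original edges.

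\begin{lemma}\label{lem:tie}
Let $\Omega\subseteq S^1$ satisfy $\rho\Omega=\Omega$. An $\Omega$-flow with
equal values on $xy$ and $x'y'$ extends to an $\Omega$-flow of the new graph. In
every nowhere-zero $\Z_3$-flow of the new graph, the four outer edges have the
same value.
\end{lemma}

\begin{proof}
Let $z$ be the common value. Assign $z$ to the outer edges, $\rho z$ to $ab$ and
$a'b'$, and $\bar\rho z$ to $ab'$ and $a'b$. Since $\rho+\bar\rho=1$, this is a
flow.

If $c_1+c_2=c_3$ with $c_1,c_2,c_3\in\Z_3\setminus\{0\}$, then $c_1=c_2=-c_3$.
Applying this at $a$, $a'$, $b$ and $b'$ shows that the four inner edges have a
common value $c$ and that each outer edge has the value $-c$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:three}]
(1) If such a homomorphism exists, then composing it with an $\Omega$-flow gives
a nowhere-zero $\Z_3$-flow.

Suppose that none exists. Call a finite list $z_1,\dots,z_d$ of elements of
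$\Omega$ with zero sum a \emph{relation}. Say that a map
$\sigma:\Omega\to\Z_3\setminus\{0\}$ \emph{satisfies} it if
$\sum_i\sigma(z_i)=0$. Since $\Omega=-\Omega$, a map that satisfies all
relations extends to a homomorphism on $\langle\Omega\rangle$, so there is no
such map. The space $(\Z_3\setminus\{0\})^\Omega$ is compact, and each relation
defines a closed subset of it. Hence there is a finite family $\mathcal R$ of
relations that no map $\sigma$ satisfies simultaneously.

For each relation $z_1,\dots,z_d$ in $\mathcal R$, take two new vertices and $d$
edges directed from the first to the second, with values $z_1,\dots,z_d$. This
is an $\Omega$-flow. For each value that occurs, choose one edge with that value
and tie it in turn to each of the others. By Lemma~\ref{lem:tie}, the resulting
graph $G$ has an $\Omega$-flow. By the same lemma, a nowhere-zero $\Z_3$-flow of
$G$ would give the same value $\sigma(z)$ to all original edges that carried
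$z$, and $\sigma$ would satisfy every relation in $\mathcal R$. Therefore $G$
has no nowhere-zero $3$-flow.

\medskip\noindent
(2) Let $Z$ be the parallel composition of $K_2$ and two copies of $D$. As a
graph, $Z$ is the $2$-sum of two copies of $K_4$ considered in~\cite{LLLS}. By
Lemma~\ref{lem:diamond}, it is a $\Z_3$-superedge. It has an $S^1$-flow, because
there is a triangle with side lengths $\sqrt3,\sqrt3,1$.

Deciding whether a planar graph is $3$-colorable is NP-complete~\cite{GJS}. By
duality~\cite{Tutte54}, so is deciding whether a planar graph $G_0$ has a
nowhere-zero $3$-flow. Substitute $Z$ for every edge of $G_0$, and then apply
Lemma~\ref{lem:degree}. The resulting graph is planar, has maximum degree at
most five, and admits an $S^1$-flow. It has a nowhere-zero $3$-flow if and only
if $G_0$ does.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\subsection{Reduction to degrees three and five}

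Li et al.~\cite{LLLS} observed that $2$-vertices and $4$-vertices can be removed
from a counterexample to Conjecture~\ref{conj:four}, since the four vectors at a
$4$-vertex form two antipodal pairs. By Lemma~\ref{lem:degree}, we can first
remove all vertices of degree at least six. Indeed, the graph $G'$ in that lemma
inherits an $S^1$-flow from $G$, and a nowhere-zero $4$-flow of $G'$ would give
one of $G$ by contraction. It is therefore enough to prove
Conjecture~\ref{conj:four} for graphs in which every vertex has degree $3$ or
$5$.

\subsection{A problem on cubic graphs}

The \emph{circular flow number} $\phi_1(G)$ is the least $r$ such that $G$ has a
real flow with all absolute values in $[1,r-1]$. A graph has a nowhere-zero
$4$-flow exactly when $\phi_1(G)\le4$; see~\cite{GTZ}. The following weaker
form of stability is not excluded by Theorem~\ref{thm:unstable}, which shows
only that $\delta$ cannot be taken to be $0$.

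\begin{problem}\label{prob:robust}
Is it true that for every $\delta>0$ there is an $\varepsilon>0$ such that every
cubic graph $G$ with $\phi_2(G)<2+\varepsilon$ satisfies
$\phi_1(G)\le4+\delta$?
\end{problem}

Although Conjecture~\ref{conj:four} holds for cubic graphs by
Theorem~\ref{thm:known}, this question about cubic graphs contains the whole
conjecture.

\begin{proposition}
A positive answer to Problem~\ref{prob:robust} implies
Conjecture~\ref{conj:four}.
\end{proposition}

\begin{proof}
Let $G$ have an $S^1$-flow. Fix $\delta>0$ and a corresponding $\varepsilon$.
After scaling, $G$ has an $\Omega_I$-flow for $I=(1,1+\varepsilon)$. The cubic
graph $G'$ given by Lemma~\ref{lem:cubic} also has an $\Omega_I$-flow, and hence
it has a $B$-flow for $B=\{x\in\R:1\le|x|\le3+\delta\}$. By that lemma, so does
$G$. Thus $\phi_1(G)\le4+\delta$ for every $\delta>0$, and $G$ has a
nowhere-zero $4$-flow.
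\end{proof}

\begin{thebibliography}{99}
\setlength\itemsep{-0.1cm}

\bibitem{Abel}
Z.~Abel, E.~D.~Demaine, M.~L.~Demaine, S.~Eisenstat, J.~Lynch, and T.~B.~Schardl,
\emph{Who needs crossings? Hardness of plane graph rigidity},
in: 32nd International Symposium on Computational Geometry, LIPIcs \textbf{51}
(2016), 3:1--3:15.

\bibitem{GJS}
M.~R.~Garey, D.~S.~Johnson, and L.~Stockmeyer,
\emph{Some simplified NP-complete graph problems},
Theoret. Comput. Sci. \textbf{1} (1976), 237--267.

\bibitem{GTZ}
L.~A.~Goddyn, M.~Tarsi, and C.-Q.~Zhang,
\emph{On $(k,d)$-colorings and fractional nowhere-zero flows},
J. Graph Theory \textbf{28} (1998), 155--161.

\bibitem{Holyer}
I.~Holyer,
\emph{The NP-completeness of edge-coloring},
SIAM J. Comput. \textbf{10} (1981), 718--720.

\bibitem{Isaacs}
R.~Isaacs,
\emph{Infinite families of nontrivial trivalent graphs which are not Tait colorable},
Amer. Math. Monthly \textbf{82} (1975), 221--239.

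\bibitem{Jain}
K.~Jain,
\emph{Unit vector flows},
Open Problem Garden (2007),
\url{http://www.openproblemgarden.org/op/unit_vector_flows}.

\bibitem{KM}
M.~Kapovich and J.~J.~Millson,
\emph{Universality theorems for configuration spaces of planar linkages},
Topology \textbf{41} (2002), 1051--1107.

\bibitem{Kochol}
M.~Kochol,
\emph{Snarks without small cycles},
J. Combin. Theory Ser. B \textbf{67} (1996), 34--47.

\bibitem{LLLS}
C.~Li, J.~Li, R.~Luo, and B.~Su,
\emph{Reduction operations and characterizations of $S^1$-flows in graphs},
arXiv preprint arXiv:2608.18725, 2026.

\bibitem{MMRT}
D.~Mattiolo, G.~Mazzuoccolo, J.~Rajn\'ik, and G.~Tabarelli,
\emph{On $d$-dimensional nowhere-zero $r$-flows on a graph},
European J. Math. \textbf{9} (2023), 101.

\bibitem{MR}
D.~Mattiolo and J.~Rajn\'ik,
\emph{On the $2$-dimensional flow number of the Flower snarks},
arXiv preprint arXiv:2607.29127, 2026.

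\bibitem{RB}
F.~Rad\'o and J.~A.~Baker,
\emph{Pexider's equation and aggregation of allocations},
Aequationes Math. \textbf{32} (1987), 227--239.

\bibitem{Schaefer}
M.~Schaefer,
\emph{Realizability of graphs and linkages},
in: Thirty Essays on Geometric Graph Theory (J.~Pach, ed.), Springer, New York,
2013, 461--482.

\bibitem{Thomassen}
C.~Thomassen,
\emph{Group flow, complex flow, unit vector flow, and the $(2+\epsilon)$-flow conjecture},
J. Combin. Theory Ser. B \textbf{108} (2014), 81--91.

\bibitem{Tutte54}
W.~T.~Tutte,
\emph{A contribution to the theory of chromatic polynomials},
Canad. J. Math. \textbf{6} (1954), 80--91.

\bibitem{Tyszka}
A.~Tyszka,
\emph{Discrete versions of the Beckman--Quarles theorem},
Aequationes Math. \textbf{59} (2000), 124--133.

\bibitem{Wang}
Y.~Wang, J.~Cheng, R.~Luo, and C.-Q.~Zhang,
\emph{Vector flows and integer flows},
SIAM J. Discrete Math. \textbf{29} (2015), 2166--2178.

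\end{thebibliography}
\end{document}
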